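# W and Higgs bosons at the LHC: the dominant decays of spinless adjoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the decays of the (1,0) weak spinless adjoints in two universal extra dimensions on the chiral square, including electroweak symmetry breaking. These particles have been taken to decay almost entirely into leptons. We show that the charged one decays instead through a real or virtual $W$ boson, with a width larger by a factor of $6\times10^3$ to $7\times10^5$ for compactification scales $1/R$ between 0.5 and 2 TeV. Its total leptonic branching fraction is close to 1/3. For small mixing it cannot exceed 13/29, however the heavier Kaluza-Klein fermion masses are chosen. The neutral one decays mainly through a Higgs boson once $1/R$ exceeds about 1 TeV. Between 1 and 2 TeV, six-lepton events from pairs of doublet Kaluza-Klein quarks are three to nine times rarer than with purely leptonic decays, and up to a quarter of these pairs yield a Higgs boson.

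## 1. Introduction

Models with universal extra dimensions [1] contain many nearly degenerate particles, and a Kaluza-Klein (KK) parity that makes the lightest one stable. Their collider signals are set by the standard model particles emitted as the heavier states cascade down. In the six-dimensional standard model (6DSM) on the chiral square [2,3], the last steps involve spinless adjoints, which are gauge bosons polarized along the extra dimensions.

Dobrescu, Kong and Mahbubani [4] worked out these cascades. They found that the $SU(2)_W$ spinless adjoint $W_H$ decays to the hypercharge one, $B_H$, through a virtual KK lepton. This gives branching fractions of 1/3 per lepton flavor for $W_H^\pm$, and 1/6 per charged-lepton flavor for $W_H^3$. These values underlie their prediction of events with five or six leptons, and were adopted in later studies [5–7]. The mixing between $W_H^3$ and $B_H$ was neglected throughout, because the angle is of order $(m_WR)^2$.

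In this paper we show that the mixing cannot be neglected at any $1/R$. It allows $W_H^\pm$ to decay through the standard model $W$, whose propagator cancels the factor of $m_W^2$ in the angle. The competing KK-lepton diagrams nearly cancel each other, so the $W$ dominates. The operator that causes the mixing also allows $W_H^3$ to emit a Higgs boson. We obtain the widths in closed form, and derive bounds on the leptonic branching fractions that do not depend on the KK fermion masses. These bounds address, for the $W_H$ decays, the question raised in [4] of how sensitive the signals are to the spectrum. We then recompute the cascades in the range $1/R>0.9$ TeV left open by the dilepton resonance analysis of Burdman, Éboli and Spehler [8].

Several ingredients are known. Dobrescu, Hooper, Kong and Mahbubani [9] used the $B_HB_Hh$ coupling to study dark matter, and mentioned the mixing before setting it aside. Decays of a triplet into a singlet plus a $W$ or Higgs boson are familiar from Little Higgs models with $T$-parity [10] and from bino-wino systems [11]. The mass matrix is that of singlet-triplet scalar models [12]. To our knowledge, the dominance of these decays in the 6DSM, the bounds, and the resulting cascade branching fractions are new.

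Section 2 gives the couplings and masses. Decay widths are presented in Section 3, the LHC signatures in Section 4, and our conclusions in Section 5. The vertices are derived in Appendix A, the widths in Appendix B, and the bounds in Appendix C.

## 2. Two universal extra dimensions

The extra dimensions form a square of side $L=\pi R$ with adjacent sides identified. As in [4], we work at tree level, include the operators localized at the corners only through the mass shifts they induce, and take the Higgs vacuum expectation value to be constant on the square. We drop the KK label (1,0).

### 2.1 Interactions of the spinless adjoints

It is convenient to define

$$\Phi=g\,W_H^aT^a+g'Y B_H , \tag{2.1}$$

where the electric charge is $T^3+Y$. The couplings to the zero-mode Higgs doublet $H$, and to a left-handed standard model fermion $f$ and its KK mode $F$, are

$$\mathcal L\supset-|\Phi H|^2-\left(i\,\overline F\,\Phi P_Lf+{\rm H.c.}\right). \tag{2.2}$$

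Right-handed fermions couple in the same way with $P_R$. The first term comes from the 6D Higgs kinetic term (see Appendix A), so it contains no free parameter. It includes

$$-\tfrac12\,gg'\,B_HW_H^a\;H^\dagger\sigma^aH , \tag{2.3}$$

which connects the two lightest KK multiplets without any heavy propagator.

There is no vertex joining a spinless adjoint, a zero-mode Higgs field and a KK Higgs field. The widths below are therefore independent of the cutoff-sensitive KK Higgs masses.

### 2.2 Masses and mixing

Let $\bar M_B$ and $\bar M_W$ be the masses of $B_H$ and $W_H$ before electroweak symmetry breaking, and let $D=\bar M_W^2-\bar M_B^2>0$. Inserting $H=(0,v+h)^T/\sqrt2$ in Eq. (2.2) gives $M_\pm^2=\bar M_W^2+m_W^2$ for the charged state. In the $(B_H,W_H^3)$ basis the neutral mass-squared matrix is

$$\begin{pmatrix}\bar M_B^2+m_W^2\tan^2\theta_w&-m_W^2\tan\theta_w\\-m_W^2\tan\theta_w&M_\pm^2\end{pmatrix}. \tag{2.4}$$

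Its eigenstates, of masses $M_\gamma<M_0$, are

$$\gamma_H=B_H\cos\theta+W_H^3\sin\theta,\qquad Z_H=-B_H\sin\theta+W_H^3\cos\theta,$$

$$\tan2\theta=\frac{m_Z^2\sin2\theta_w}{D+m_Z^2\cos2\theta_w}. \tag{2.5}$$

The second row of the eigenvalue equation for $\gamma_H$ gives the exact relation

$$\frac{g\sin\theta}{m_W^2}=\frac{g'\cos\theta}{M_\pm^2-M_\gamma^2}. \tag{2.6}$$

The left-hand side is the strength of $W$ exchange in the transition $W_H^\pm\to\gamma_H$. The right-hand side shows that this strength stays finite as $v\to0$.

The neutral states have the interaction $\lambda_h\,hZ_H\gamma_H$, with

$$\lambda_h=\frac{gg'v}{2}\,\frac{D}{M_0^2-M_\gamma^2}. \tag{2.7}$$

For numerical values we use $g=0.65$, $g'=0.36$, $v=246$ GeV, $m_h=125$ GeV, and the one-loop spectrum of [3,4,13], which we call the reference spectrum:

| | $B_H$ | $W_H$ | $B_\mu$ | $G_H$ | $E_-$ | $L_+$ | $W_\mu$ | $D_-$ | $U_-$ | $Q_+$ |
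|---|---|---|---|---|---|---|---|---|---|---|
| $MR$ at $v=0$ | 0.855 | 0.921 | 0.974 | 1.0 | 1.015 | 1.041 | 1.063 | 1.211 | 1.216 | 1.247 |

The gap between $W_H^\pm$ or $Z_H$ and $\gamma_H$ reaches $m_W$ at $1/R\approx1.18$ TeV, and $m_h$ at $1/R\approx1.88$ TeV.

## 3. Decays of the level-1 particles

Consider a scalar of mass $M_2$ decaying to a scalar of mass $M_1$ and two massless fermions, whose KK partners have mass $M_F>M_2$. We use the variables $\mu_\circ$ and $\mu_\star$ of [4], together with three others:

$$\mu_\circ=\frac{M_2^2-M_1^2}{2M_2},\qquad\mu_\star=\frac{M_F^2-M_2^2}{2M_2},\qquad\delta=M_2-M_1,$$

$$\xi=\frac{M_1+M_2}{2\sqrt{M_1M_2}},\qquad\eta=\frac{(M_2^2-M_1^2)^2}{(M_F^2-M_2^2)(M_F^2-M_1^2)} . \tag{3.1}$$

For the $W_H$ decays in the reference spectrum, $\xi^3$ is within 0.3% of one. The KK fermion mass enters our bounds mainly through

$$K=\min\left\{\frac23,\ \frac{\eta^2}{105}\right\}. \tag{3.2}$$

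### 3.1 The charged spinless adjoint

Here $M_2=M_\pm$ and $M_1=M_\gamma$. For each light doublet, $W_H^+\to\gamma_Hf\bar f'$ proceeds through one $W$-exchange diagram and two KK-fermion diagrams. All three have the same spinor structure:

$$\mathcal M=\frac g{\sqrt2}\,(\mathcal F_W+\mathcal F_s+\mathcal F_a)\;\bar u\,\gamma_\mu p_1^\mu P_L\,v , \tag{3.3}$$

$$\mathcal F_W=\frac{2g\sin\theta}{m_W^2-q^2-im_W\Gamma_W},\qquad
\mathcal F_s=\frac{g\sin\theta}{4M_2}\left(\frac1{\mu_\star+E}+\frac1{\mu_\star+E'}\right),$$

$$\mathcal F_a=\frac{g'Y\cos\theta}{2M_2}\,\frac{E-E'}{(\mu_\star+E)(\mu_\star+E')} . \tag{3.4}$$

Here $p_1$ is the $\gamma_H$ momentum, $E$ and $E'$ are the fermion energies in the $W_H^+$ rest frame, and $q^2$ is the invariant mass squared of the pair. The amplitude of [4] is $\mathcal F_a$ at $\theta=0$.

Let $\Gamma_f^W$ be the width due to $\mathcal F_W$ alone, per doublet and per color. Below the $W$ threshold, with $x=\delta/m_W$,

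$$\Gamma_f^W=\frac{g^4m_W\sin^2\theta}{96\pi^3}\left(\frac{\mu_\circ}{\delta}\right)^3\left[3x-x^3-3\sqrt{1-x^2}\,\arcsin x\right], \tag{3.5}$$

and there are nine such channels. Above threshold their sum becomes

$$\Gamma(W_H^+\to\gamma_HW^+)=\frac{g^2\sin^2\theta}{2\pi}\,\frac{k_W^3}{m_W^2}, \tag{3.6}$$

where $k_W$ is the $W$ momentum.

The KK-fermion terms can be bounded without specifying the spectrum. Assume only that $M_F>M_2$, $M_2\le2M_1$ and $\delta\le10\,m_W$. We show in Appendix C that the width $\Gamma_f$ from the full amplitude satisfies

$$(1-\sigma)^2\le\frac{\Gamma_f}{\Gamma_f^W}\le(1+\sigma)^2+\rho , \tag{3.7}$$

where

$$\rho=\frac{15}4\,Y^2\xi^3K,\qquad
\sigma=\min\left\{\frac{m_W^2}4\left(\frac1{M_F^2-M_2^2}+\frac1{M_F^2-M_1^2}\right),\ \sqrt{\frac{15\xi^3}8}\,\frac{m_W^2}{M_2^2-M_1^2}\right\}. \tag{3.8}$$

The lower bound requires $\sigma\le1$. For $\delta<m_W$ it may be replaced by 1.

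The quantity $\rho$ bounds the ratio of the width due to $\mathcal F_a$ to the width due to $W$ exchange. For leptons,

$$\rho=\xi^3\min\left\{\frac58,\ \frac{\eta^2}{112}\right\}. \tag{3.9}$$

Thus KK-lepton exchange is the smaller contribution, even if the KK lepton is almost degenerate with $W_H$.

Suppose that $W_H$ is the next-to-lightest (1,0) multiplet. In the limit of small mixing and small relative splitting, $\sigma\to0$ and $\xi\to1$. Each of the three lepton channels then has a width of at most $\frac{13}8\Gamma_f^W$, and each of the six quark channels has a width of at least $\Gamma_f^W$. Hence

$$\sum_{l=e,\mu,\tau}{\rm Br}(W_H^+\to\gamma_H\,l^+\nu)\le\frac{3\cdot\frac{13}8}{3\cdot\frac{13}8+6}=\frac{13}{29}, \tag{3.10}$$

to be compared with nearly 100% in [4]. This bound cannot be improved at tree level. It is approached when $\mu_\star\ll\delta\ll m_W$ for the leptons and the KK quarks are heavy. At finite mixing, Eq. (3.7) gives the corresponding bound.

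The reference spectrum is far from this extreme. At $1/R=0.5$ TeV we have $\rho=6\times10^{-4}$ and $\sigma=0.049$ for leptons, and $\sigma=0.017$ for quarks. These quantities decrease as $1/R$ grows, and at 1 TeV the two values of $\sigma$ are 0.012 and 0.004. Eq. (3.7) then gives

$$0.108<w\equiv{\rm Br}(W_H^+\to\gamma_H\,e^+\nu)<0.119 \tag{3.11}$$

for $0.5\text{ TeV}\le1/R\le2.5$ TeV, a range in which no further tree-level channel opens. We use $w=0.11$. About two thirds of the decays are hadronic.

### 3.2 The neutral spinless adjoint

Now $M_2=M_0$ and $M_1=M_\gamma$. The two neutral states have no coupling to a single $Z$, so the decay proceeds through a KK fermion or through the Higgs boson.

For a massless fermion of definite chirality, the product of the two Yukawa couplings is

$$c_f=gg'\,YT^3\cos2\theta+\tfrac12\left[g^2(T^3)^2-g'^2Y^2\right]\sin2\theta . \tag{3.12}$$

The width per color obeys

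$$\Gamma(Z_H\to\gamma_Hf\bar f)\le\frac{c_f^2}{128\pi^3}\,\frac{\mu_\circ\delta^2}{M_0^2}\,K . \tag{3.13}$$

For the reference spectrum, the summed leptonic widths are within about 20% of this bound (see Appendix C), and we use it as our estimate. KK-quark exchange contributes less than 1% and is dropped.

Below the Higgs threshold, with $x=\delta/m_h$, Higgs exchange gives

$$\Gamma(Z_H\to\gamma_Hh^*)=\frac{\lambda_h^2\,\Gamma_{hff}}{8\pi^2M_0^2}\,\frac{\mu_\circ}\delta\left[\frac{3-2x^2}{\sqrt{1-x^2}}\arcsin x-3x\right]. \tag{3.14}$$

Here $\Gamma_{hff}=2.75$ MeV is the standard model width into $b\bar b$, $\tau^+\tau^-$ and $c\bar c$ [14], and the Yukawa couplings are held at their values at $m_h$. Their running, and the $gg$ and $WW^*$ channels, would increase Eq. (3.14), by an amount we estimate at up to 30%. KK exchange with a fermion mass insertion corrects the amplitude at relative order $m_h^2/(M_F^2-M_0^2)$, which is 2% for $b$ quarks at $1/R=1$ TeV.

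Above threshold,

$$\Gamma(Z_H\to\gamma_Hh)=\frac{\lambda_h^2\,k_h}{8\pi M_0^2}, \tag{3.15}$$

where $k_h$ is the Higgs momentum.

There is again a bound independent of the KK lepton masses. For our gauge couplings and any $\theta$, Eq. (3.12) gives $c_{e_L}^2+c_\nu^2+c_{e_R}^2\le1.01\,g^2g'^2/8$. Using $K\le2/3$ and summing over three generations,

$$\frac{\Gamma(Z_H\to\gamma_H+\text{leptons})}{\Gamma(Z_H\to\gamma_Hh)}\le1.01\left(\frac{M_0^2-M_\gamma^2}{D}\right)^2\frac{\mu_\circ}{k_h}\left(\frac{\delta}{4\pi v}\right)^2 . \tag{3.16}$$

Since $D\ge M_0^2-M_\gamma^2-m_Z^2$, this is below 1% whenever $M_0\ge500$ GeV and $130\le\delta\le250$ GeV.

Table 1 collects the widths, along with the branching fraction $n={\rm Br}(Z_H\to\gamma_He^+e^-)$. At 0.5 TeV the mixing raises $n$ above 1/6, because it favors charged leptons over neutrinos. The Higgs channel takes over near 1 TeV, well before the Higgs boson is on shell. Transitions between $Z_H$ and $W_H^\pm$ are negligible, since their masses differ by less than 0.4 GeV.

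| $1/R$ (TeV) | 0.5 | 1 | 1.5 | 2 |
|---|---|---|---|---|
| $\delta$ (GeV) | 38 | 68 | 101 | 133 |
| $\theta$ | 0.103 | 0.029 | 0.013 | 0.0075 |
| $\eta$ for $W_H^\pm$, $F=L_+$ | 0.256 | 0.184 | 0.174 | 0.170 |
| $\Gamma(W_H^+\to\gamma_HW^{+(*)})$ | $4.6\times10^{-6}$ | $1.1\times10^{-5}$ | $3.7\times10^{-4}$ | $6.4\times10^{-4}$ |
| $\Gamma(W_H^+)$ from $\mathcal F_a$, three lepton flavors | $7.7\times10^{-10}$ | $6.0\times10^{-10}$ | $7.6\times10^{-10}$ | $9.5\times10^{-10}$ |
| $\Gamma(Z_H\to\gamma_Hh^{(*)})$ | $7.5\times10^{-11}$ | $5.9\times10^{-10}$ | $3.8\times10^{-9}$ | $4.2\times10^{-4}$ |
| $\Gamma(Z_H\to\gamma_He^+e^-)$ | $1.9\times10^{-10}$ | $1.1\times10^{-10}$ | $1.3\times10^{-10}$ | $1.6\times10^{-10}$ |
| $\Gamma(Z_H\to\gamma_H\nu_e\bar\nu_e)$ | $1.0\times10^{-10}$ | $9.4\times10^{-11}$ | $1.2\times10^{-10}$ | $1.6\times10^{-10}$ |
| ${\rm Br}(Z_H\to\gamma_Hh^{(*)})$ | 0.08 | 0.49 | 0.83 | 1.00 |
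| $n$ | 0.20 | 0.09 | 0.03 | $4\times10^{-7}$ |

**Table 1.** Widths in GeV and branching fractions for the reference spectrum, evaluated from the closed forms in the text. The KK-exchange widths are the upper bounds of Eq. (3.13), with $c_f=gg'Y\cos\theta/\sqrt2$ in the charged case.

### 3.3 Heavier (1,0) particles

The 2-body decays earlier in the cascades have no cancellation, so mixing is a small correction to them for $1/R\ge1$ TeV. We take their widths from Section 3 of [4] and evaluate them for $m_WR\to0$. The KK Higgs doublet is assumed too heavy to appear in the cascades, and $W_\mu$ decays to a lepton and a doublet KK lepton.

In the notation of [4], the branching fractions of $L_+$ into $Z_H$ and $B_\mu$ are

$$b_{l2}=0.25,\qquad b_{l3}=0.079 . \tag{3.17}$$

Those of a first- or second-generation $Q_+$ into $B_\mu$, $Z_H$, $W_\mu^3$ and $G_H$ are

$$b_{q0}=0.0053,\qquad b_{q1}=0.058,\qquad b_{q2}=0.071,\qquad b_{q3}=0.607 . \tag{3.18}$$

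The charged $W_H$ and $W_\mu$ modes have twice the branching fraction of the neutral ones.

The decays of $G_H$ have the form of Eq. (3.13), with $c_f$ proportional to $g'Y$, $gT^3$ or $g/\sqrt2$. Summing over five quark flavors gives

$$b_{g2}\approx0.04,\qquad b'_{g2}=1.6\,b_{g2} \tag{3.19}$$

for the $Z_H$ and $W_H^\pm$ final states. These are about three times the values at 0.5 TeV, because the gap between $G_H$ and $W_H$ widens as $m_WR\to0$.

The neglected terms in $m_WR$ are largest at 1 TeV. There they shift the small fractions $b_{q0}$ and $b_{g2}$ by up to about 25%, and the others by 10% or less.

The vector $B_\mu$ has no tree-level coupling to a spinless adjoint and a standard model boson (see Appendix A), so the mechanism of Section 3.1 does not apply to it. We keep the values $b=0.213$ for $B_\mu\to\gamma_He^+e^-$ and $b_\gamma=0.34$ for $B_\mu\to\gamma_H\gamma$ found in [4]. We have not computed loop-induced decays to massive bosons, which would lower both.

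## 4. Signatures of (1,0) particles at the LHC

Pairs of doublet KK quarks are the main source of multi-lepton events [4]. They are produced by QCD interactions, which are unaffected by the above. The event rates therefore change only through the cascade branching fractions.

### 4.1 Complete cascade decays

We describe each cascade by a polynomial, in which the coefficient of $x^iy^ju^m$ is the probability of obtaining $i$ positive leptons, $j$ negative leptons and $m$ photons. Leptons here are $e$ and $\mu$. We count those from the $W^{(*)}$, but not those from $\tau$ or Higgs decays.

The polynomials for $Z_H$, $W_H^\pm$ and $B_\mu$ are

$$P_0=1-2n+2n\,xy,\qquad P_+=1-2w+2w\,x,\qquad P_-=1-2w+2w\,y,$$

$$P_B=1-2b-b_\gamma+2b\,xy+b_\gamma u . \tag{4.1}$$

The emission of a neutral or charged (1,0) boson by a doublet KK lepton is described by

$$N=1-3b_{l2}-b_{l3}+b_{l2}P_0+b_{l3}P_B,\qquad C_\pm=2b_{l2}P_\pm . \tag{4.2}$$

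For the first two generations, the charged KK lepton gives $yN+C_-$ and the KK neutrino gives $N+yC_+$. For the third generation the explicit factors of $y$ are absent. Averaging over the equally likely decays of $W_\mu^3$ and $W_\mu^+$ gives

$$G_3=\tfrac13\left[(2+xy)N+(\tfrac12+x)C_-+(\tfrac12+y)C_+\right],$$

$$G_+=\tfrac13\left[(1+2x)N+(2+xy)C_+\right]. \tag{4.3}$$

For an up-type doublet KK quark,

$$G_U={\rm const}+b_{q0}P_B+a_0P_0+a_+P_++a_-P_-+b_{q2}(G_3+2G_+), \tag{4.4}$$

where $a_0=b_{q1}+b_{q3}b_{g2}$, $a_-=b_{q3}b'_{g2}/2$ and $a_+=2b_{q1}+a_-$. The constant makes the probabilities sum to one. Down-type quarks are obtained by exchanging $x$ and $y$.

Define $N_2=2(b_{l2}n+b_{l3}b)$ and $C_1=4b_{l2}w$. Setting $x=y$ and $u=1$, the probabilities $p_j$ of obtaining exactly $j$ leptons are

$$\begin{aligned}
p_1&=2w(a_++a_-)+\tfrac13b_{q2}\,(4-4b_{l2}-4N_2+3C_1),\\
p_2&=2b\,b_{q0}+2n\,a_0+\tfrac13b_{q2}\,(1+2b_{l2}+3N_2),\\
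p_3&=\tfrac13b_{q2}\,(4N_2+2C_1),\\
p_4&=\tfrac13b_{q2}\,N_2 .
\end{aligned} \tag{4.5}$$

All trileptons from $U_+$ have charges $\ell^+\ell^+\ell^-$. The probabilities for a single $\ell^+$, without and with a photon, are

$$p_+=2wa_++\tfrac13b_{q2}\left(4-6b_{l2}-4N_2-4b_{l3}b_\gamma+\tfrac72C_1\right),\qquad p_{\gamma+}=\tfrac43\,b_{q2}b_{l3}b_\gamma . \tag{4.6}$$

As a check, for $w=1/3$ and $n=1/6$ these expressions reduce to the formulas for $U_+$ cascades tabulated in [4], summed over flavors. For example, $p_3=\frac43b_{q2}(b_{l2}+2b_{l3}b)$ and $p_4=\frac19b_{q2}(b_{l2}+6b_{l3}b)$.

### 4.2 Events with leptons, photons, W and Higgs bosons

For a pair of KK quarks the two polynomials multiply. In particular, $U_+U_+$ gives $\ell^+\ell^+\ell^+\ell^-$ with probability $2p_+p_3$, and $\gamma\ell^+\ell^+$ with probability $2p_+p_{\gamma+}$.

Each cascade contains at most one weak spinless adjoint. It is a $Z_H$ with probability $a_0+3b_{l2}b_{q2}=0.136$, and a $W_H^\pm$ with probability $a_++a_-+6b_{l2}b_{q2}=0.261$. The results are shown in Table 2.

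| | Purely leptonic $W_H$ | 1 TeV | 1.5 TeV | 2 TeV |
|---|---|---|---|---|
| $(w,n)$ | $(1/3,\,1/6)$ | $(0.11,\,0.09)$ | $(0.11,\,0.03)$ | $(0.11,\,0)$ |
| $p_1$ | 18.7 | 10.5 | 10.8 | 11.0 |
| $p_2$ | 7.3 | 5.8 | 4.6 | 4.0 |
| $p_3$ | 2.7 | 1.27 | 0.98 | 0.84 |
| $p_4$ | 0.28 | 0.19 | 0.115 | 0.080 |
| $\ge3\ell$ | 9.1 | 4.4 | 3.4 | 2.9 |
| $\ge4\ell$ | 2.6 | 1.1 | 0.76 | 0.58 |
| $\ge5\ell$ | 0.63 | 0.23 | 0.14 | 0.10 |
| $\ge6\ell$ | 0.128 | 0.043 | 0.023 | 0.015 |
| $\ell^+\ell^+\ell^+\ell^-$ | 0.88 | 0.22 | 0.18 | 0.16 |
| $\gamma\,\ell^+\ell^+$ | 0.083 | 0.045 | 0.046 | 0.047 |
| at least one $W^{(*)}$ | 0 | 45 | 45 | 45 |
| at least one $h^{(*)}$ | 0 | 13 | 21 | 25 |
| $W^{(*)}h^{(*)}$ | 0 | 3.5 | 5.9 | 7.1 |
| $h^{(*)}h^{(*)}$ | 0 | 0.44 | 1.3 | 1.8 |

**Table 2.** Branching fractions in percent. The $p_j$ refer to one doublet KK quark and the later rows to a pair, taken to be $U_+U_+$ where lepton charges are specified. The first column uses the $W_H$ branching fractions of [4]. All columns use the inputs of Section 3.3.

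Relative to purely leptonic $W_H$ decays, events with six or more leptons are reduced by factors of about 3, 6 and 9 at the three scales. The $\ell^+\ell^+\ell^+\ell^-$ signal is reduced by a factor of four to six, and $\gamma\ell^+\ell^+$ by almost two. Above the Higgs threshold, a single cascade yields four leptons only by passing through $B_\mu$.

These conclusions depend little on what was left out. Including leptons from $h\to WW^*,ZZ^*$ raises the five- and six-lepton entries at 2 TeV by less than 20%. Raising $b$ to 1/3, the largest value allowed by lepton universality, raises the six-lepton entry there only to 0.024%.

The new final states are far more common than the multi-lepton ones. At $1/R=2$ TeV a pair of doublet KK quarks gives an on-shell Higgs boson about 250 times as often as it gives five or more leptons. The Higgs boson comes with jets and missing energy, and in 7% of the pairs with a $W$ boson as well. Below 1.88 TeV it is replaced mainly by a $b\bar b$ pair whose invariant mass has an endpoint at $M_0-M_\gamma$.

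## 5. Conclusions

The 6D Higgs kinetic term couples the two lightest KK multiplets of the 6DSM directly. We have shown that this coupling controls the decay of the charged spinless adjoint for every spectrum covered by Eq. (3.7), and controls that of the neutral one above $1/R\approx1$ TeV in the reference spectrum. The branching fractions 1/3 and 1/6 should be replaced by $w\approx0.11$ and the scale-dependent $n$ of Table 1. Eqs. (4.1)–(4.6) give the doublet-quark cascades for any values of the two. Predictions that rely on the earlier values, including the multi-lepton rates of [4] and the trilepton rates of [6], need to be revised.

The bounds (3.7), (3.10) and (3.16) show that changing the KK fermion masses cannot restore the earlier pattern, as long as those fermions remain heavier than $W_H$. Unknown localized mass terms are thus not a way around the result. Localized operators also correct the vertices, at the one-loop order that we have neglected.

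We have computed branching fractions only. The leptons and jets from $W^{(*)}$ and $h^{(*)}$ decays have different kinematics from those assumed so far. A new limit on $1/R$ would require a detector-level study, and we do not claim one. Our results indicate that such a study should include Higgs and $W$ bosons with jets and missing energy, in addition to leptons and photons.

## Appendix A: Feynman rules for the spinless adjoints

For any gauge field, the (1,0) spinless adjoint is contained in the extra-dimensional components as [2]

$$(A_4,A_5)\supset\frac{A_H}{L}\left(-\sin\frac{x_5}R,\ \sin\frac{x_4}R\right)\equiv A_H\,\vec e . \tag{A.1}$$

This profile satisfies $\int d^2x\;\vec e^{\,2}=1$ and $\vec\nabla\cdot\vec e=0$. Let $\varphi$ be a function that takes equal values on identified sides of the square. Then

$$\int d^2x\;\vec e\cdot\vec\nabla\varphi=0 , \tag{A.2}$$

because the divergence vanishes and the boundary fluxes cancel in pairs. For instance, the sides $x_5=0$ and $x_4=0$ contribute $-\int dy\,\sin(y/R)\,\varphi(y,0)/L$ and $+\int dy\,\sin(y/R)\,\varphi(0,y)/L$.

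Consider the term $-|D_4H|^2-|D_5H|^2$, with one Higgs field in its constant zero mode. The part linear in $A_H$ has the form (A.2) and vanishes, as was noted for $B_H$ in [9]. The same identity removes the mixing of $A_H$ with the eaten scalars, whose profiles are gradients. It also removes the vertex joining $A_H$, a KK vector and a zero-mode vector.

The part quadratic in $A_H$, with both Higgs fields in the zero mode, is $-|\Phi H|^2$ by the normalization of $\vec e$. In unitary gauge this equals

$$-\frac{(v+h)^2}{8}\left[2g^2W_H^+W_H^-+(gW_H^3-g'B_H)^2\right], \tag{A.3}$$

which gives Eq. (2.4). In terms of mass eigenstates,

$$gW_H^3-g'B_H=\frac{2m_Z}{v}\left[Z_H\cos(\theta_w-\theta)-\gamma_H\sin(\theta_w-\theta)\right].$$

Hence $\lambda_h=(m_Z^2/v)\sin2(\theta_w-\theta)$. Using Eq. (2.5) and $(M_0^2-M_\gamma^2)\sin2\theta=m_Z^2\sin2\theta_w$ gives Eq. (2.7).

The coupling of $W_H^a$ to the zero-mode $W$ is that of any real triplet. It gives a $W_H^\pm\gamma_HW^\mp$ vertex of strength $g\sin\theta\,(p_1+p_2)^\mu$. The Yukawa couplings in Eq. (2.2) are

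$$y_\gamma=g'Y\cos\theta+gT^3\sin\theta,\qquad y_Z=gT^3\cos\theta-g'Y\sin\theta,\qquad y_\pm=g/\sqrt2 . \tag{A.4}$$

The product $y_\gamma y_Z$ is $c_f$ of Eq. (3.12).

## Appendix B: Tree-level 3-body decays

Let $p$ and $p'$ be the momenta of the fermion and antifermion, and let $\mathcal S=\bar u(p)\gamma_\mu p_1^\mu P_Lv(p')$. The virtual KK fermion carries momentum $p_1+p$ in one diagram and $-(p_1+p')$ in the other. Its mass term drops out by chirality. The Dirac equation reduces the two numerators to $+\mathcal S$ and $-\mathcal S$. The denominators are

$$M_F^2-(p_1+p)^2=2M_2(\mu_\star+E'),\qquad M_F^2-(p_1+p')^2=2M_2(\mu_\star+E).$$

For $W_H^+$ decay, the first diagram contains $y_\gamma$ with $T^3=1/2$ and the second contains $y_\gamma$ with $T^3=-1/2$. Their sum is $\mathcal F_s+\mathcal F_a$. For $Z_H$ decay both diagrams contain $c_f$, so only the term odd in $E-E'$ survives. In the $W$ diagram, current conservation replaces $p_1+p_2$ by $2p_1$, which gives $\mathcal F_W$.

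The relative sign of $\mathcal F_W$ and $\mathcal F_s$ can be checked by integrating out both mediators at small momenta. This gives

$$-g^2\left(\frac1{m_W^2}+\frac1{2M_F^2}\right)\epsilon^{abc}\,W_H^a\,\partial_\mu W_H^b\;\bar f\gamma^\mu T^cP_Lf ,$$

in agreement with Eq. (3.4).

The fermion pair has energy $q_0=\mu_\circ+q^2/(2M_2)$, with $\mu_\circ\le q_0\le\delta$. Its momentum $k$ is given by

$$k^2=\mu_\circ^2\beta_0^2\left[1-\frac{q^2}{(M_1+M_2)^2}\right],\qquad\beta_0^2=1-\frac{q^2}{\delta^2}.$$

It follows that

$$\frac{\mu_\circ\beta_0}{\xi}\le k\le\mu_\circ\beta_0,\qquad\beta\equiv\frac k{q_0}\le\beta_0 . \tag{B.1}$$

Write $E=(q_0+kz)/2$ and $E'=(q_0-kz)/2$, with $-1\le z\le1$. Then $dE\,dE'=k\,dq^2dz/(4M_2)$, and

$$\sum_{\rm spins}|\mathcal S|^2=2M_2^2\,(2EE'-p\cdot p')=M_2^2k^2(1-z^2).$$

Since $d\Gamma=\sum|\mathcal M|^2\,dE\,dE'/(64\pi^3M_2)$, an amplitude $c\,\mathcal F\mathcal S$ has width

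$$\Gamma=\frac{c^2}{256\pi^3}\|\mathcal F\|^2,\qquad\|\mathcal F\|^2=\int_0^{\delta^2}\!dq^2\,k^3\int_{-1}^1\!dz\,(1-z^2)\,|\mathcal F|^2 . \tag{B.2}$$

To obtain the closed forms we set $k=\mu_\circ\beta_0$. By Eq. (B.1), the relative error in the width is at most $\xi^3-1$. For $x=\delta/m<1$, the substitution $t^2=\delta^2-q^2$ gives

$$\int_0^{\delta^2}\!dq^2\,\frac{(\delta^2-q^2)^{3/2}}{(m^2-q^2)^2}=m\left[3x-x^3-3\sqrt{1-x^2}\,\arcsin x\right], \tag{B.3}$$

$$\int_0^{\delta^2}\!dq^2\,\frac{q^2(\delta^2-q^2)^{1/2}}{(m^2-q^2)^2}=m\left[\frac{3-2x^2}{\sqrt{1-x^2}}\arcsin x-3x\right]. \tag{B.4}$$

Eqs. (B.2) and (B.3) yield Eq. (3.5). Keeping instead the $W$ pole, with $\Gamma_W=9g^2m_W/(48\pi)$, yields Eq. (3.6).

For Higgs exchange with fixed Yukawa couplings,

$$\frac{d\Gamma}{dq^2}=\frac{\lambda_h^2\,k}{8\pi M_0^2}\;\frac1\pi\,\frac{q^2\,\Gamma_{hff}/m_h}{(m_h^2-q^2)^2},$$

and Eq. (B.4) yields Eq. (3.14). Both Eqs. (3.5) and (3.14) apply except within a few boson widths of threshold.

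## Appendix C: Bounds on the KK-fermion contributions

**The odd term.** Let $P=(\mu_\star+E)(\mu_\star+E')$ and

$$J=\int dq^2\,k^5\int dz\,\frac{z^2(1-z^2)}{P^2}. \tag{C.1}$$

The function $\mathcal I_+$ of [4] equals $J/(8M_2^3)$. We bound $J$ in two ways.

First, $P\ge\mu_\star(\mu_\star+\mu_\circ)=\mu_\circ^2/\eta$. Using Eq. (B.1), $\int dz\,z^2(1-z^2)=4/15$ and $\int dq^2\beta_0^5=2\delta^2/7$, we get $J\le8\mu_\circ\delta^2\eta^2/105$. Because $P\le(\mu_\star+\delta/2)^2$, this exceeds $J$ by at most a factor $\xi^5(\mu_\star+\delta/2)^4/[\mu_\star(\mu_\star+\mu_\circ)]^2$. For doublet leptons in the reference spectrum that factor is 1.19 at 0.5 TeV and 1.13 at 1 TeV.

Second, $P\ge EE'=q_0^2(1-\beta^2z^2)/4$ for every $\mu_\star\ge0$. The resulting integrand increases with $k$ and $\beta$, so Eq. (B.1) applies. With $t=\beta_0z$,

$$J\le16\mu_\circ\delta^2\int_{-1}^1\frac{t^2\,dt}{(1-t^2)^2}\int_{t^2}^1d\beta_0^2\,(\beta_0^2-t^2)=\frac{16}3\mu_\circ\delta^2 . \tag{C.2}$$

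This becomes an equality for $\mu_\star/\delta\to0$ and $\delta/M_2\to0$.

Together the two bounds give $J\le8\mu_\circ\delta^2K$. Inserting this in Eq. (B.2) proves Eq. (3.13), and also gives

$$\|\mathcal F_a\|^2\le2\,(g'Y\cos\theta)^2\,\frac{\mu_\circ\delta^2}{M_2^2}\,K . \tag{C.3}$$

**The even term.** The function $1/(\mu_\star+E)$ is convex and decreasing, and $E+E'\ge\mu_\circ$. Therefore

$$0<\mathcal F_s\le\frac{g\sin\theta}2\left(\frac1{M_F^2-M_2^2}+\frac1{M_F^2-M_1^2}\right). \tag{C.4}$$

Alternatively, setting $\mu_\star=0$ gives $\mathcal F_s\le g\sin\theta/[M_2q_0(1-\beta^2z^2)]$. The steps leading to Eq. (C.2) then give

$$\|\mathcal F_s\|^2\le\frac{g^2\sin^2\theta}{M_2^2}\,\mu_\circ\delta^2\int_{-1}^1\frac{dt}{(1-t^2)^2}\int_{t^2}^1d\beta_0^2\,(\beta_0^2-t^2)=\frac{g^2\sin^2\theta}{M_2^2}\,\mu_\circ\delta^2 . \tag{C.5}$$

**The W term.** Define the constant

$$\mathcal F_c=\frac{2g\sin\theta}{m_W^2}=\frac{g'\cos\theta}{M_2\mu_\circ},$$

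where the second form follows from Eq. (2.6). By Eq. (B.1),

$$\|\mathcal F_c\|^2\ge\frac{8}{15}\,\frac{\mu_\circ^3\delta^2}{\xi^3}\,\mathcal F_c^2 . \tag{C.6}$$

We claim that $\|\mathcal F_W\|\ge\|\mathcal F_c\|$, dropping terms of relative order $\Gamma_W^2/m_W^2<10^{-3}$. Let $x=\delta/m_W$. For $x^2\le2$ the inequality holds pointwise. For $2\le x^2\le100$, we keep only the region $q^2\le m_W^2$ in $\|\mathcal F_W\|^2$ and use Eq. (B.1):

$$\frac{\|\mathcal F_W\|^2}{\|\mathcal F_c\|^2}\ge\frac5{2\xi^3}\,\frac{(1-x^{-2})^{3/2}}{x^2}\,\frac{m_W}{\Gamma_W}\arctan\frac{m_W}{\Gamma_W}. \tag{C.7}$$

The condition $M_2\le2M_1$ implies $\xi^3<1.2$, and $(m_W/\Gamma_W)\arctan(m_W/\Gamma_W)>59$. On this interval the right-hand side is smallest at $x^2=100$, where it exceeds 1.2. This proves the claim.

**The full width.** Dividing Eqs. (C.3) and (C.5) by Eq. (C.6), and comparing Eq. (C.4) with $\mathcal F_c$, we obtain

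$$\|\mathcal F_a\|^2\le\rho\,\|\mathcal F_W\|^2,\qquad\|\mathcal F_s\|\le\sigma\,\|\mathcal F_W\| ,$$

with $\rho$ and $\sigma$ as in Eq. (3.8). The term $\mathcal F_a$ is odd in $z$, while $\mathcal F_W$ and $\mathcal F_s$ are even. Hence

$$\|\mathcal F_W+\mathcal F_s+\mathcal F_a\|^2=\|\mathcal F_W+\mathcal F_s\|^2+\|\mathcal F_a\|^2 ,$$

and the triangle inequality gives Eq. (3.7). For $\delta<m_W$, both ${\rm Re}\,\mathcal F_W$ and $\mathcal F_s$ are positive, so $\Gamma_f\ge\Gamma_f^W$.
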